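\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\thetheorem{\thesection.\Alph{theorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
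\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hr}{\mathrm H}
\newcommand{\Lr}{\mathrm L}
\newcommand{\Kr}{\mathrm K}
\newcommand{\Hs}{\mathsf H^{(1)}}
\newcommand{\as}{\mathsf a}
\newcommand{\e}{\mathrm e}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kb}{\breve\kappa}
\newcommand{\mb}{\breve\mu}
\newcommand{\ve}{\varepsilon}
\newcommand{\Eu}{\underline E}
\newcommand{\Ed}{E_{\mathrm{dir}}}
\newcommand{\En}{E_{\mathrm{neu}}}

\begin{document}

\title[A short proof of whispering gallery asymptotics]
{A short proof of the whispering gallery asymptotics in micro-disks with radially varying index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At high polar frequency $m$, an optical micro-disk with a radial index has scattering resonances very close to the real axis. Balac, Dauge and Moitier proved complete asymptotic expansions for them, in powers of $m^{-1/3}$ or $m^{-1/2}$ depending on the shape of a potential well.

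We give a short elementary proof of their three main theorems, under the same hypotheses. One polynomial identity and one scalar equation produce all the quasi-modes. Black box scattering theory is not needed: a quasi-mode forces a Dirichlet and a Neumann eigenvalue to be close, so the Jost function turns quickly and must have a zero nearby. The proof also shows that the resonances have polar mode index $m$, and gives a finite algorithm for the coefficients in all three cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%============================
\section*{Introduction}
%============================

\subsection*{Motivation}
Light can circulate for a very long time in a dielectric disk. The corresponding whispering gallery modes have the form $w(r)\e^{\ic m\theta}$ with $m$ large, and their frequencies can be tuned by letting the optical index $n$ depend on $r$. \textsc{Balac}, \textsc{Dauge} and \textsc{Moitier} \cite{BDM} determined these frequencies to all orders in $1/m$. The answer depends on the type of well in the potential $(rn(r))^{-2}$:
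\begin{itemize}
\item[\textsc{(a)}] a half-triangular well at the boundary of the disk;
\item[\textsc{(b)}] a half-quadratic well at the boundary;
\item[\textsc{(c)}] a quadratic well in the interior.
\end{itemize}
Their proof builds quasi-modes by a separate recursion in each case. It then obtains true resonances from the black box theorems of \textsc{Tang} and \textsc{Zworski} \cite{TZ} and \textsc{Stefanov} \cite{Ste}, together with a bound on the number of resonances. Our purpose is to prove the same results with basic facts about differential equations and holomorphic functions.

\subsection*{Investigation framework}
We keep the two stages of \cite{BDM}, quasi-modes first and resonances second, and simplify each of them.

In the first stage, we leave the spectral parameter free while solving the equation on each side of the interface. The model potentials are polynomials of degree $0$, $1$ or $2$, and a single algebraic lemma treats them all. The transmission conditions then form one scalar equation, which the implicit function theorem solves exactly. This removes the weighted estimates for the half harmonic oscillator, the Borel summation in Schwartz spaces, and the correction of jumps used in \cite{BDM}.

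In the second stage, the difficulty is that the hypotheses on the well are local. There may be other wells at the same energy, so the local model need not approximate the exact modal equation, and Rouch\'e's theorem does not apply directly. Instead, we enclose the cavity in a larger disk. A compactly supported quasi-mode satisfies both the Dirichlet and the Neumann condition on the new boundary, so these two self-adjoint problems have almost equal eigenvalues. Between the two eigenvalues, the argument of the Jost function changes by a definite amount. Since this function is at most exponentially large in $m$, the Schwarz lemma shows that it has a zero nearby.

\subsection*{Connection with literature}
The theorems, the three model wells and the scalings are due to \cite{BDM}. Expansions in polynomial multiples of a special function and its derivative belong to classical turning point theory, see \textsc{Olver} \cite{Olv,Olv75}. In degrees $0$ and $1$, Lemma~\ref{lem:alg} below amounts to \cite[Lemmas A.1 and A.2]{BDM}.

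For a constant index the modal equation is explicit. It was expanded by \textsc{Lam}, \textsc{Leung} and \textsc{Young} \cite{LLY}, and \textsc{Waters} \cite{Wat} recently located whispering gallery resonances of a homogeneous ball by Rouch\'e's theorem. Differential equations and the implicit function theorem were applied to one-dimensional shape resonances by \textsc{Ashbaugh} and \textsc{Harrell} \cite{AH}.

The principle of combining an exponential a priori bound with complex analysis to detect a resonance comes from \textsc{Stefanov} and \textsc{Vodev} \cite{SV} and from \cite{TZ,Ste}, where it is applied to the resolvent. It is also familiar in physics that a resonance is signalled by a rapid change of phase, or by an eigenvalue that is insensitive to the truncation, as in the stabilization method of \textsc{Hazi} and \textsc{Taylor} \cite{HT}. Section~\ref{sec:res} turns these ideas into a scalar argument, which we have not seen in this form elsewhere.

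\subsection*{Organization of the paper}
The theorems are stated in Section~\ref{sec:main} and reduced to an equation on the line in Section~\ref{sec:line}. Sections~\ref{sec:qm} and~\ref{sec:res} contain the two stages of the proof. The appendix lists the classical formulas that we use and proves two routine lemmas.

\subsection*{Notation}
We write $\N=\{0,1,\dots\}$. A sequence is $\Oc(m^{-\infty})$ if it is $\Oc(m^{-N})$ for every $N$. The letters $C$ and $c$ stand for positive constants, independent of $m$, that may change from line to line. The zeros of the Airy function $\Ai$ are $-\as_0>-\as_1>\cdots$.

%============================
\section{Problem setting and main results}\label{sec:main}
%============================

\subsection{The resonance problem}
Let $\Omega\subset\R^2$ be the disk $\{r<R\}$.

\begin{assumption}\label{as:n}
The index $n=n(r)$ is smooth and greater than $1$ on $[0,R]$, and equal to $1$ for $r>R$.
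\end{assumption}

This is assumed throughout. Fix $p=1$ (TM modes) or $p=-1$ (TE modes). A number $k\in\CC$ is a \emph{resonance} if there is $u\neq0$, of class $\Hr^2$ in $\Omega$ and $\Hr^2_{\rm loc}$ in $\R^2\setminus\Omega$, such that
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&-\div(n^{p-1}\nabla u)=k^2n^{p+1}u &&\text{for } r\neq R,\\
&[u]=[n^{p-1}\partial_ru]=0 &&\text{across } r=R,\\
&u=\textstyle\sum_{m\in\Z}c_m\,\Hs_m(kr)\,\e^{\ic m\theta} &&\text{for } r>R,
\end{aligned}
\right.
\end{equation}
where $\Hs_m$ is the Hankel function of the first kind. Let $\Rc_p$ be the set of resonances. Let $\Rc_p(m)$ be the subset of those with \emph{polar mode index} $m$, that is, with a mode equal to a radial function times $\e^{\ic m\theta}$.

\subsection{Main results}

\begin{notation}
With derivatives taken from inside the disk, set
\[
n_0=n(R),\qquad \kb=1+\frac{R\,n'(R)}{n_0},\qquad \mb=2-\frac{R^2n''(R)}{n_0}.
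\]
A sequence $(\underline k(m))_{m\ge1}$ is \emph{close to} $\Rc_p$ if there are $k_m\in\Rc_p$ with $\underline k(m)-k_m=\Oc(m^{-\infty})$. The Taylor coefficients at $0$ of a smooth function $\Kr$ are written $\Kr^0,\Kr^1,\dots$
\end{notation}

The following statements are Theorems 1.A--1.C of \cite{BDM}.

\begin{theorem}\label{th:A}
Suppose that $\kb>0$. For every $j\in\N$ there is a real function $\Kr_{p;j}\in\Cc^\infty([0,1])$ such that the sequence $m\,\Kr_{p;j}(m^{-1/3})$ is close to $\Rc_p$, and
\[
\Kr^0_{p;j}=\frac1{Rn_0},\qquad \Kr^1_{p;j}=0,\qquad
\Kr^2_{p;j}=\frac{\as_j\,(2\kb)^{2/3}}{2Rn_0}.
\]
Every Taylor coefficient is given by an explicit algorithm made of products and inversions of finite matrices.
\end{theorem}

\begin{theorem}\label{th:B}
Suppose that $\kb=0$ and $\mb>0$. For every $j\in\N$ there is a real function $\Kr_{p;j}\in\Cc^\infty([0,1])$ such that the sequence $m\,\Kr_{p;j}(m^{-1/2})$ is close to $\Rc_p$, and
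\[
\Kr^0_{p;j}=\frac1{Rn_0},\qquad \Kr^1_{p;j}=0,\qquad
\Kr^2_{p;j}=\frac{(4j+3)\sqrt{\mb}}{2Rn_0}.
\]
\end{theorem}

\begin{theorem}\label{th:C}
Suppose that $\kb<0$, and that $R_0\in(0,R)$ satisfies
\[
1+\frac{R_0\,n'(R_0)}{n(R_0)}=0,\qquad
\mb_0\coloneqq2-\frac{R_0^2\,n''(R_0)}{n(R_0)}>0.
\]
Then the conclusion of Theorem~\ref{th:B} holds with
\[
\Kr^0_{p;j}=\frac1{R_0n(R_0)},\qquad \Kr^1_{p;j}=0,\qquad
\Kr^2_{p;j}=\frac{(2j+1)\sqrt{\mb_0}}{2R_0n(R_0)},
\]
and the Taylor coefficients are computable as in Theorem~\ref{th:A}.
\end{theorem}

In each theorem, $\Kr^2_{p;j}$ shows that different values of $j$ give different sequences.

\begin{remark}
Theorem 1.C of \cite{BDM} is printed with $2j+3$ in place of $2j+1$, whereas \cite[Sec.~6.1]{BDM} agrees with the formula above. The printed version follows from ours by replacing $j$ with $j+1$.
\end{remark}

\begin{remark}
The proof gives two further results.
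\begin{enumerate}
\item For large $m$ one can take $k_m\in\Rc_p(m)$. This is left open in the final remark of \cite[Sec.~7]{BDM}. Thus $k_m$ has two independent modes, with angular factors $\e^{\pm\ic m\theta}$.
\item The algorithm also applies in Theorem~\ref{th:B}, with Taylor coefficients of $1/\Gamma$ as additional data. The recursion of \cite{BDM} needs infinite matrices in that case.
\end{enumerate}
\end{remark}

%============================
\section{Schr\"odinger form and quasi-pairs}\label{sec:line}
%============================

We refer to the settings of the three theorems as cases \textsc{(a)}, \textsc{(b)}, \textsc{(c)}, and use the following parameters:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 & r_* & d & \gamma & t & \ell & \nu_*\\ \hline
\text{\textsc{(a)}} & R & 1 & 2\kb & m^{-1/3} & t^2 & \as_j\gamma^{2/3}\\
\text{\textsc{(b)}} & R & 2 & \mb & m^{-1/2} & t & (4j+3)\sqrt\gamma\\
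\text{\textsc{(c)}} & R_0 & 2 & \mb_0 & m^{-1/2} & t & (2j+1)\sqrt\gamma
\end{array}
\]
Put $h=1/m$ and $n_*=n(r_*)$. In all cases $h=t\ell$ and $\ell^d=t^2$. Define a variable $x$, an energy $E$ and two functions of $x$ by
\begin{equation}\label{eq:var}
r=r_*\e^x,\qquad k=\frac{m\sqrt E}{r_*n_*},\qquad
a=n(r)^{p-1},\qquad b=\Big(\frac{r\,n(r)}{r_*n_*}\Big)^2.
\end{equation}
We only consider $E$ in the disk $\DD=\{|E-1|<\frac12\}$, with the principal square root. The functions $a$ and $1/a$ are bounded, and $b\to0$ as $x\to-\infty$.

For $u=w(x)\e^{\ic m\theta}$, the first two lines of \eqref{eq:P} become
\begin{equation}\label{eq:L}
L_Ew\coloneqq-h^2a^{-1}(aw')'+(1-Eb)\,w=0,\qquad w,\ aw'\in\Hr^1_{\rm loc}(\R).
\end{equation}
If a nonzero solution is $\Hr^1$ near $-\infty$ and is a multiple of $\Hs_m(kr)$ for $r>R$, then $k\in\Rc_p(m)$. The required regularity of $u$ is checked in Lemma~\ref{lem:reg}.

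Inside the cavity,
\[
\tfrac12(\log b)'=1+\frac{r\,n'(r)}{n(r)},\qquad
\tfrac12(\log b)''=\frac{r\,n'(r)}{n(r)}-\Big(\frac{r\,n'(r)}{n(r)}\Big)^2+\frac{r^2n''(r)}{n(r)}.
\]
So the hypotheses of the three theorems all give
\begin{equation}\label{eq:well}
b(x)=1-\gamma(-x)^d+\Oc(|x|^{d+1})\quad\text{as $x\to0$ inside the cavity},\qquad\gamma>0.
\end{equation}

\begin{definition}
For a given $m\ge1$, a \emph{quasi-pair of accuracy} $\ve>0$ consists of a real number $\Eu$ with $|\Eu-1|\le\frac18$ and a nonzero function $v$ supported in $[-1,1]$, such that $v,av'\in\Hr^1(\R)$ and
\[
\|L_{\Eu}\,v\|_{\Lr^2(\R)}\le\ve\,\|v\|_{\Lr^2(\R)}.
\]
\end{definition}

%============================
\section{Quasi-pairs for the three potential wells}\label{sec:qm}
%============================

\subsection{Statement}
Fix $j\in\N$. In this section, constants may depend on $j$ and on the order $N$.

\begin{proposition}\label{pro:qm}
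There are real functions $\Eu_N(t)$, $N\ge1$, each analytic near $t=0$, such that
\begin{equation}\label{eq:EN}
\Eu_N(t)=1+\nu_*t^2+\Oc(t^3),\qquad \Eu_{N+1}(t)-\Eu_N(t)=\Oc(t^{N+3}).
\end{equation}
For each $N$ and all large $m$, the number $\Eu_N(t)$ is the energy of a quasi-pair of accuracy $Ct^N$.
\end{proposition}

\subsection{Proof: Formal solutions}\label{ss:formal}
Write $E=1+t^2\lambda$. Inside the cavity, the scaling $x=\ell s$ turns $t^{-2}L_E$ into
\[
\Ac^-=-\partial_s^2-\ell\,\frac{a'}{a}(\ell s)\,\partial_s+\frac{1-b(\ell s)}{\ell^d}-\lambda\,b(\ell s).
\]
In cases \textsc{(a)} and \textsc{(b)} we also need the exterior, where $x=hs$ turns $L_E$ into
\[
\Ac^+=-\partial_s^2+1-n_0^{-2}(1+t^2\lambda)\,\e^{2hs}.
\]
In case \textsc{(c)}, objects with superscript $+$ are not used.

By \eqref{eq:well}, both operators have Taylor series in $t$ whose coefficients are polynomial in $s$ and $\lambda$. At $t=0$ and $\lambda=\nu$, they reduce to $-\partial_s^2+V^\pm$, with
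\[
V^-=\gamma(-s)^d-\nu,\qquad V^+=\beta^2,\qquad \beta=\sqrt{1-n_0^{-2}}.
\]
We keep $\nu$ as a free real parameter. The equations $\phi''=V^\pm\phi$ have the solutions $\phi^+(s)=\e^{-\beta s}$ and
\begin{equation}\label{eq:phi}
\phi^-_\nu(s)=
\begin{cases}
\Ai\big(-\gamma^{1/3}s-\gamma^{-2/3}\nu\big) & \text{if } d=1,\\[0.5ex]
U\big(-\tfrac12\gamma^{-1/2}\nu,\ -\sqrt2\,\gamma^{1/4}s\big) & \text{if } d=2,
\end{cases}
\end{equation}
where $U$ is the parabolic cylinder function. All higher order terms come from the next lemma, in which primes are derivatives in $s$.

\begin{lemma}\label{lem:alg}
Let $V\in\R[\nu,s]$ have degree $e\le2$ in $s$, with leading coefficient $V_e\in\R\setminus\{0\}$. Let $\phi''=V\phi$, and set
\[
\Mc=\{A\phi+B\phi' : A,B\in\R[\nu,s]\}.
\]
For every $S\in\Mc$ there are $y\in\Mc$ and $\tau\in\R[\nu]$ such that $y''-Vy+\tau\phi=S$. If $e\le1$, one can take $\tau=0$.
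\end{lemma}

\begin{proof}
Let $S=A\phi+B\phi'$ and $P=\frac12\int_0^sB$. For a polynomial $Q$, the function $y=(P-\frac12Q')\phi+Q\phi'$ satisfies
\[
y''-Vy=\big(TQ+\tfrac12B'\big)\phi+B\phi',\qquad
TQ\coloneqq2VQ'+V'Q-\tfrac12Q'''.
\]
It remains to solve $TQ+\tau=A-\frac12B'$. For $i+e\ge1$ we have
\[
Ts^i=(2i+e)\,V_e\,s^{i+e-1}+\text{terms of lower degree in }s.
\]
So the powers of $s$ in $A-\frac12B'$ can be removed one at a time, from the highest down. If $e\le1$, nothing is left. If $e=2$, a term of degree $0$ is left, and this is $\tau$.
\end{proof}

Let $\Mc^\pm$ be the spaces attached to $(V^\pm,\phi^\pm)$. They are stable under $\partial_s$ and under multiplication by polynomials. Insert the formal series
\begin{equation}\label{eq:series}
\lambda=\nu+\sum_{q\ge1}t^q\lambda_q,\qquad y^\pm=\phi^\pm+\sum_{q\ge1}t^qy_q^\pm
\end{equation}
into $\Ac^\pm y^\pm=0$. The coefficient of $t^q$ gives
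\[
(\partial_s^2-V^-)\,y_q^-+\lambda_q\phi^-=S_q^-,\qquad
(\partial_s^2-V^+)\,y_q^+=S_q^+,
\]
where $S_q^\pm\in\Mc^\pm$ is determined by the terms of index less than $q$. By Lemma~\ref{lem:alg} and induction, these equations have solutions $\lambda_q\in\R[\nu]$ and $y_q^\pm\in\Mc^\pm$.

Let $\Lambda_N(t,\nu)$ and $Y_N^\pm(t,\nu;s)$ be the series \eqref{eq:series} truncated after $t^N$. Fix $\delta\in(0,1]$, with $R_0\e^\delta<R$ in case \textsc{(c)}. For $|x|\le\delta$ on the relevant side of the interface, each coefficient of $\Ac^\pm$ differs from its Taylor polynomial of degree $N$ in $t$ by at most $t^{N+1}$ times a polynomial in $|s|$. Hence, for $\lambda=\Lambda_N(t,\nu)$ and bounded $\nu$,
\begin{equation}\label{eq:resid}
|\Ac^\pm Y_N^\pm|\le C\,t^{N+1}(1+|s|)^{C}\big(|\phi^\pm|+|\partial_s\phi^\pm|\big).
\end{equation}
We now choose $\nu$.

\subsection{Proof: Choice of the parameter}\label{ss:match}

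\subsubsection{Cases \textsc{(a)} and \textsc{(b)}}
Define the continuous function
\[
w(x)=
\begin{cases}
Y_N^+(t,\nu;0)\;Y_N^-(t,\nu;x/\ell) & \text{if } x\le0,\\
Y_N^-(t,\nu;0)\;Y_N^+(t,\nu;x/h) & \text{if } x\ge0.
\end{cases}
\]
The jump of $haw'$ at $0$ is
\[
D_N(t,\nu)=\big(Y_N^-\,\partial_sY_N^+-t\,n_0^{p-1}\,Y_N^+\,\partial_sY_N^-\big)\big|_{s=0}.
\]
This function is real analytic, and $D_N(0,\nu)=-\beta\,\phi^-_\nu(0)$ has a simple zero at $\nu_*$. In case \textsc{(a)} this is the zero $-\as_j$ of $\Ai$. In case \textsc{(b)} it is the zero $-j$ of $1/\Gamma$, by \eqref{eq:U0}.

The implicit function theorem gives a real analytic function $\nu_N(t)$ with $\nu_N(0)=\nu_*$ and $D_N(t,\nu_N(t))=0$. For $\nu=\nu_N(t)$, both transmission conditions hold exactly. Since $D_{N+1}-D_N=\Oc(t^{N+1})$ and the zero is simple, we also have $\nu_{N+1}-\nu_N=\Oc(t^{N+1})$. By Lemma~\ref{lem:decay}, $\phi^-_\nu$ and its derivative decay exponentially on $\R_-$, uniformly for $\nu$ near $\nu_*$.

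\subsubsection{Case \textsc{(c)}}
Take $\nu_N(t)=\nu_*$ and $w(x)=Y_N^-(t,\nu_*;x/\ell)$. By \eqref{eq:Herm}, $\phi^-_{\nu_*}$ is a Hermite function, so it decays exponentially in both directions, as does its derivative.

\subsection{Proof: Conclusion}
In all cases, set
\[
\Eu_N(t)=1+t^2\Lambda_N(t,\nu_N(t)),\qquad v=\chi w,
\]
where $\chi\in\Cc_0^\infty(-\delta,\delta)$ equals $1$ near $0$. Then \eqref{eq:EN} holds, and $v,av'\in\Hr^1(\R)$. By \eqref{eq:resid} and the decay of $\phi^\pm$, we have $|L_{\Eu_N}w|\le Ct^{N+1}$ on $[-\delta,\delta]$. On the support of $\chi'$ we have $|s|\ge c/t$, so $w$ and $w'$ are $\Oc(\e^{-c/t})$ there. Thus $\|L_{\Eu_N}v\|\le Ct^{N+1}$. For small $t$,
\[
\|v\|^2\ge\ell\int_{-1}^0\big|\phi^-_{\nu_*}(s)+\Oc(t)\big|^2\dd s\ge c\,\ell\ge c\,t^2.
\]
This proves Proposition~\ref{pro:qm}. \qed

\subsection{Computation of the coefficients}\label{ss:algo}
The proof is a finite algorithm for the Taylor coefficients of $\Eu_N$, and therefore of $\sqrt{\Eu_N}$. Represent elements of $\Mc^\pm$ by pairs of polynomials $(A,B)$. At each step of Section~\ref{ss:formal}, one forms $S_q^\pm$ by multiplying and differentiating polynomials, then solves the finite triangular system of Lemma~\ref{lem:alg}. This settles case \textsc{(c)}.

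In cases \textsc{(a)} and \textsc{(b)}, $D_N$ is a combination of $\phi^-_\nu(0)$ and $\partial_s\phi^-_\nu(0)$ with known polynomial coefficients. The coefficient of $t^q$ in $D_N(t,\nu_N(t))=0$ is a linear equation for the $q$-th Taylor coefficient of $\nu_N$, with the nonzero factor $\partial_\nu D_N(0,\nu_*)$. In case \textsc{(a)} it involves the derivatives of $\Ai$ at $-\as_j$. By Airy's equation, these are explicit polynomials in $\as_j$ times $\Ai'(-\as_j)$, and this last factor cancels. In case \textsc{(b)}, by \eqref{eq:U0}, it involves the derivatives of $1/\Gamma$ at $-j$ and $-j-\frac12$.

\begin{example}
In case \textsc{(a)}, the operators $\Ac^\pm$ have no term of order $t$, so $\lambda_1=0$ and $y_1^\pm=0$. Hence $D_1=-\beta\phi^-_\nu(0)-t\,n_0^{p-1}\partial_s\phi^-_\nu(0)$. Since $\partial_s\phi^-_\nu=\gamma\,\partial_\nu\phi^-_\nu$, we find
\[
\sqrt{\Eu_1(t)}=1+\frac{\as_j}{2}(2\kb)^{2/3}\,t^2-\frac{\kb\,n_0^p}{\sqrt{n_0^2-1}}\,t^3+\Oc(t^4),
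\]
in agreement with \cite[Sec.~4.1]{BDM}.
\end{example}

%============================
\section{From quasi-pairs to true resonances}\label{sec:res}
%============================

\subsection{Statement}
The next result makes no use of \eqref{eq:well}.

\begin{proposition}\label{pro:res}
There is a constant $C_0$, depending only on $n$, $p$ and $r_*$, with the following property. If $m\ge1$ and $(\Eu,v)$ is a quasi-pair of accuracy $\ve\le1/(C_0m)$, then some $k\in\Rc_p(m)$ satisfies
\[
\Big|k-\frac{m\sqrt{\Eu}}{r_*n_*}\Big|\le C_0\,m^2\ve.
\]
\end{proposition}

In the proof, constants depend only on $n$, $p$ and $r_*$, and $m\ve$ is assumed small. Fix $x_-<-1$ such that $b\le\frac13$ on $(-\infty,x_-]$. Fix $x_+>1$ outside the closed cavity, with $\e^{x_+}\ge3n_*$.

\subsection{Proof: The Jost function}

\subsubsection{The regular solution}
For $E\in\DD$ we have $\Re(1-Eb)\ge\frac12$ on $(-\infty,x_-)$. By the Lax--Milgram lemma, there is a unique $g\in\Hr^1(-\infty,x_-)$ such that
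\[
\int_{-\infty}^{x_-}a\,\big(h^2g'\overline{\eta}{}'+(1-Eb)\,g\overline\eta\big)\dd x=h\,\overline{\eta}(x_-)
\qquad\text{for all }\eta\in\Hr^1(-\infty,x_-).
\]
This means that $L_Eg=0$ and $(hag')(x_-)=1$. The function $g$ is holomorphic in $E$, since the form is affine in $E$, and it is real for real $E$. By uniqueness, every solution that is $\Hr^1$ near $-\infty$ is a multiple of $g$. Taking $\eta=g$, we get
\[
h\,|g(x_-)|^2\le\int_{-\infty}^{x_-}\big(h^2|g'|^2+|g|^2\big)\dd x\le Ch\,|g(x_-)|,
\]
so $|g(x_-)|\le C$.

Extend $g$ to a solution of \eqref{eq:L} on $\R$. The vector $(g,hag')$ has length between $1$ and $C$ at $x_-$, and solves
\begin{equation}\label{eq:sys}
\begin{pmatrix}g\\hag'\end{pmatrix}'
=m\begin{pmatrix}0&1/a\\a(1-Eb)&0\end{pmatrix}
\begin{pmatrix}g\\hag'\end{pmatrix}.
\end{equation}
Let $G(E)=(G_1,G_2)$ be its value at $x_+$. Gronwall's lemma, used in both directions, gives
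\begin{equation}\label{eq:G}
\e^{-Cm}\le|G(E)|\le\e^{Cm}\qquad\text{for }E\in\DD.
\end{equation}

\subsubsection{The outgoing solution}
For $r>R$, let $f(x)=\sqrt m\,\Hs_m(kr)$. Let $F(E)=(F_1,F_2)$ be the value of $(f,hf')$ at $x_+$. With $Z(\zeta)=\sqrt\zeta\,\Hs_m(\zeta)$ and $\zeta=m\sqrt E\,\e^{x_+}/n_*$, we have
\[
F_1=\sqrt{m/\zeta}\;Z(\zeta),\qquad
F_2=\sqrt{\zeta/m}\;\Big(Z'(\zeta)-\frac{Z(\zeta)}{2\zeta}\Big).
\]
Bessel's equation reads $Z''+\omega Z=0$, where $\omega=1-(m^2-\frac14)\zeta^{-2}$. On the positive axis, $|Z'|^2+\omega|Z|^2$ has derivative $\omega'|Z|^2\ge0$, so it is bounded by its limit $4/\pi$, see \eqref{eq:Hank}. For real $E\in\DD$ we have $2m\le\zeta\le Cm$, hence $\omega\ge\frac34$. Together with the Wronskian in \eqref{eq:Hank}, this gives
\begin{equation}\label{eq:F}
|F(E)|\le C,\qquad \Im\big(\overline{F_1}F_2\big)=\frac2\pi\qquad\text{for real }E\in\DD.
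\end{equation}
In particular $|F_1|\ge c$ for these $E$.

Now $f$ depends only on $x+\frac12\log E$, and $(f,hf')$ solves the system \eqref{eq:sys} near $x_+$. Therefore $|\partial_EF|\le Cm|F|$ on $\DD$. By \eqref{eq:F} and Gronwall's lemma on segments starting at $E=1$,
\begin{equation}\label{eq:F2}
|F|\le\e^{Cm}\ \text{ on }\DD,\qquad |\partial_EF|\le Cm\ \text{ on }\DD\cap\R.
\end{equation}

\subsubsection{Their Wronskian}
The Jost function
\[
J=G_1F_2-G_2F_1
\]
is holomorphic on $\DD$, and $|J|\le\e^{Cm}$. If $J(E)=0$, then $g$ is a multiple of $f$ for $r>R$, so the number $k$ in \eqref{eq:var} belongs to $\Rc_p(m)$. It is therefore enough to find a zero of $J$ within $Cm\ve$ of $\Eu$.

\subsection{Proof: Dirichlet versus Neumann}
On the interval $I=(-\infty,x_+)$, consider the quadratic form
\[
\int_Ia\,\big(h^2|w'|^2+|w|^2\big)\dd x\qquad\text{in the space }\Lr^2(I,ab\dd x),
\]
with domain $\Hr^1_0(I)$ or $\Hr^1(I)$. It defines the Dirichlet and Neumann realizations of the operator $b^{-1}L_0=b^{-1}L_E+E$. Both are self-adjoint. Both have discrete spectrum, because $b\to0$ at $-\infty$ makes the embedding of the form domain compact.

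The function $v$ belongs to both operator domains, and $a,b$ are bounded above and below on $[-1,1]$. By the spectral theorem, there are a Dirichlet eigenvalue $\Ed$ and a Neumann eigenvalue $\En$ such that
\[
|\Ed-\Eu|+|\En-\Eu|\le C\ve\le\tfrac18.
\]
The eigenfunctions are multiples of $g$, so $G_1(\Ed)=0$ and $G_2(\En)=0$. Thus
\[
J(\Ed)=-G_2(\Ed)\,F_1(\Ed),\qquad J(\En)=G_1(\En)\,F_2(\En),
\]
where $G_2(\Ed)$ and $G_1(\En)$ are real and, by \eqref{eq:G}, at least $\e^{-Cm}$ in modulus.

This has two consequences. First, $|J(\Ed)|\ge\e^{-Cm}$. Second, $J(\En)/J(\Ed)$ is a nonzero real multiple of $\overline{F_1(\Ed)}\,F_2(\En)$. By \eqref{eq:F} and \eqref{eq:F2}, this last number has modulus at most $C$ and imaginary part at least $\frac2\pi-Cm\ve\ge\frac1\pi$. Hence
\begin{equation}\label{eq:turn}
\Big|\sin\arg\frac{J(\En)}{J(\Ed)}\Big|\ge c.
\end{equation}

Suppose that $J$ has no zero in a disk $|E-\Ed|<\rho$, where $2|\En-\Ed|\le\rho\le\frac14$. This disk lies in $\DD$. On it, $J/J(\Ed)=\e^\Phi$ with $\Phi$ holomorphic, $\Phi(\Ed)=0$ and $\Re\Phi\le M\coloneqq Cm$. The Schwarz lemma applied to $\Phi/(2M-\Phi)$ gives the Borel--Carath\'eodory inequality
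\[
|\Phi(\En)|\le\frac{2M\,|\En-\Ed|}{\rho-|\En-\Ed|}\le\frac{Cm\ve}{\rho}.
\]
But $|\Phi(\En)|\ge c$ by \eqref{eq:turn}. This is a contradiction when $\rho$ is a large enough constant times $m\ve$, and such a $\rho$ is admissible when $m\ve$ is small. So $J$ has a zero within $Cm\ve$ of $\Eu$, and Proposition~\ref{pro:res} is proved. \qed

\subsection{Proof of Theorems \ref{th:A}--\ref{th:C}}
By \eqref{eq:EN}, each Taylor coefficient of $\sqrt{\Eu_N}$ is independent of $N$ for large $N$. Every real formal series is the Taylor series of a real smooth function (Borel's theorem, \cite[Thm.~1.2.6]{Hor}). So there is a real $\Kr_{p;j}\in\Cc^\infty([0,1])$ such that, for every $N$,
\[
r_*n_*\,\Kr_{p;j}(t)=\sqrt{\Eu_N(t)}+\Oc(t^{N+3})=1+\frac{\nu_*}{2}\,t^2+\Oc(t^3).
\]
This gives the three stated coefficients, and Section~\ref{ss:algo} gives the algorithm.

Let $N\ge7$. Since $m\le t^{-3}$, Proposition~\ref{pro:res} applies for large $m$ to the quasi-pairs of Proposition~\ref{pro:qm}. It shows that $\Rc_p(m)$ is not empty and that
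\[
\operatorname{dist}\big(m\,\Kr_{p;j}(t),\,\Rc_p(m)\big)\le C_N\,t^{N-6}.
\]
The left side does not depend on $N$, so it is $\Oc(m^{-\infty})$. For large $m$, choose $k_m\in\Rc_p(m)$ realizing this distance up to $\e^{-m}$. For the finitely many other $m$, take any $k_m\in\Rc_p$. \qed

\appendix
\renewcommand\thetheorem{\thesection.\arabic{theorem}}

%============================
\section{Technical lemmas}
%============================

\subsection{Classical formulas}
The following facts are in \cite[\S\S9.2, 9.9, 10.5, 10.17, 12.2, 12.7, 12.9]{DLMF}.

The functions $\Ai(z)$ and $U(\alpha,z)$ are entire in their arguments, real for real arguments, and tend to $0$ as $z\to+\infty$. They solve $y''=zy$ and $y''=(\frac14z^2+\alpha)y$, respectively. The zeros of $\Ai$ are simple. Moreover,
\begin{equation}\label{eq:U0}
U(\alpha,0)=\frac{\sqrt\pi\;2^{-\frac\alpha2-\frac14}}{\Gamma(\frac34+\frac\alpha2)},\qquad
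\partial_zU(\alpha,0)=-\frac{\sqrt\pi\;2^{-\frac\alpha2+\frac14}}{\Gamma(\frac14+\frac\alpha2)},
\end{equation}
and, with $\mathit{He}_j$ the Hermite polynomial of degree $j$,
\begin{equation}\label{eq:Herm}
U(-j-\tfrac12,z)=\e^{-z^2/4}\mathit{He}_j(z).
\end{equation}
The function $Z(\zeta)=\sqrt\zeta\,\Hs_m(\zeta)$ is holomorphic for $\Re\zeta>0$. For fixed $m$ and real $\zeta>0$,
\begin{equation}\label{eq:Hank}
\Im\big(\overline ZZ'\big)=\frac2\pi,\qquad
\lim_{\zeta\to+\infty}|Z|^2=\lim_{\zeta\to+\infty}|Z'|^2=\frac2\pi.
\end{equation}

\subsection{Decay of the model solutions}

\begin{lemma}\label{lem:decay}
For $\nu$ in a bounded real interval, the function \eqref{eq:phi} satisfies $|\phi^-_\nu|+|\partial_s\phi^-_\nu|\le C\e^{s/2}$ for $s\le0$.
\end{lemma}

\begin{proof}
Choose $s_0<0$ such that $V^-\ge1$ for $s\le s_0$ and all these $\nu$. Since $\phi^-_\nu\to0$ at $-\infty$, the maximum principle gives $|\phi^-_\nu(s)|\le|\phi^-_\nu(s_0)|\,\e^{s-s_0}$ for $s\le s_0$. The equation then bounds the second derivative by $C\e^{s/2}$. Taylor's formula on intervals of length $1$ gives the same bound for the first derivative.
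\end{proof}

\subsection{Regularity of the modes}

\begin{lemma}\label{lem:reg}
If $w$ solves \eqref{eq:L} and is $\Hr^1$ near $-\infty$, then $u=w\,\e^{\ic m\theta}$ is $\Hr^2$ in $\Omega$ and $\Hr^2_{\rm loc}$ in $\R^2\setminus\Omega$, and satisfies the first two lines of \eqref{eq:P}.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $w$ is smooth up to the interface from each side, so only the origin needs attention. The Dirichlet integral of $u$ near the origin is $2\pi\int(|w'|^2+m^2|w|^2)\dd x$, which is finite. A point of the plane has zero $\Hr^1$ capacity, so $u\in\Hr^1(\Omega)$ and the equation holds weakly in all of $\Omega$. Its right side is in $\Lr^2$, and the coefficient $n^{p-1}$ is positive and Lipschitz on $\overline\Omega$. Weak solutions of such equations are $\Hr^2_{\rm loc}$ \cite[Thm.~8.8]{GT}.
\end{proof}

\end{document}
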